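\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lr}{\Lambda^{\mathrm{rad}}}

\title[Nodal continua in a planar annulus]{Global behaviour of the nodal continua of the Lane-Emden equation in a planar annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Continua of nonradial solutions, monotone in a sector of opening $\pi/n$, bifurcate from the radial solutions of the Lane-Emden equation with $m$ nodal zones. We follow them globally in any planar annulus, for all large $n$. They never blow up at a finite exponent $p>1$. For $m\le2$ they keep their nodal structure and exist for all large $p$. For every $m\ge3$ the nodal structure changes: the continuum either joins a radial curve with a different number of nodal zones, or contains a branch of odd solutions defined for all $p>1$, and the second case does occur. A main step is the proof that, for large $p$, there are exactly five nonradial solutions with this monotonicity.

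{\bf Keywords:} semilinear elliptic equations, nodal solutions, global bifurcation, exact multiplicity.

{\bf AMS Subject Classifications:} 35J91, 35B32, 35B40
\end{abstract}

\maketitle

\section{Introduction}
We study the nonradial solutions of
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
-\Delta u=|u|^{p-1}u\qquad&\text{in }A,\\
u=0&\text{on }\partial A,
\end{array}\right.
\end{equation}
in the annulus $A=\{x\in\R^2: a<|x|<b\}$, as $p$ ranges over $(1,+\infty)$. For each $m\ge1$ there is a unique radial solution $u^m_p$ with $m$ nodal zones which is positive near $|x|=a$, see \cite{NN}. We write $\pm\cS^m=\{(p,\pm u^m_p):p>1\}$. In polar coordinates $(r,\varphi)$ let
\begin{align*}
X^n&=\{u\in C^{1,\gamma}_0(\bar A): u\text{ is even and $2\pi/n$-periodic in }\varphi\},\\
K^n&=\{u\in X^n: u_\varphi\le0\text{ in }A_n\},\qquad A_n=A\cap\{0<\varphi<\pi/n\}.
\end{align*}
Dancer \cite{D92} used such cones to obtain separated, unbounded branches of positive solutions in planar annuli; for positive solutions in higher dimension see \cite{GGPS}. Amadori and Gladiali \cite[Theorem 1.2]{AG} extended the method to every $m$ and every dimension. They consider the closure $\Sigma^m_n$ of the set of solutions in $K^n$ not lying on $\cS^m$. For $n\ge\bar n(m)$ they find a component $C_n$ of $\Sigma_n^m$ which meets $\cS^m$ and contains a sequence $(p_k,u_k)$ such that
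\begin{equation}\label{alt}
\text{\it i) }\ p_k\to+\infty,\qquad\text{or \ \it ii) }\ \|u_k\|_{C^{1,\gamma}}\to+\infty,\qquad\text{or \ \it iii) }\ p_k\to1 .
\end{equation}
Even in the plane, they leave open which exponents the continuum covers, whether it can reach another radial curve, whether the number of nodal domains changes along it, and whether {\it iii)} occurs. Related bifurcation results hold in the ball \cite{GI,Am}, and the same questions are raised in \cite{Am}. Nodal solutions in angularly monotone cones have also been found by minimization \cite{KMM}, which gives no information on continua.

Here we address these questions in the plane. Since $\Sigma^m_n$ contains whole radial curves, we work with a smaller set. Let $g(p,u)$ be the first Dirichlet eigenvalue of $-\Delta-p|u|^{p-1}$ in $A_n$, and
\[
\cZ_n=\{(p,u)\in(1,+\infty)\times K^n: u\text{ solves \eqref{eq1} and }g(p,u)=0\}.
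\]
Every nonradial solution in $K^n$ belongs to $\cZ_n$, because $-u_\varphi$ is a nonnegative eigenfunction. The remaining points of $\cZ_n$ form a discrete set of degenerate radial solutions. The involution $\sigma u(r,\varphi)=-u(r,\pi/n-\varphi)$ preserves $\cZ_n$, and we call $u$ \emph{odd} if $\sigma u=u$. An odd element of $\cZ_n$ has $2n$ nodal domains, which are sectors. Finally, let $\Lambda_n$ be the first Dirichlet eigenvalue of $A_n$, let $\Lr_m$ be the $m$-th radial eigenvalue of $A$, and set
\[
\bar m(n)=\#\{m:\Lr_m<\Lambda_n\}\sim\frac{b-a}{\pi b}\,n\qquad\text{as }n\to\infty .
\]

\begin{theorem}\label{teo:main}
There is $n_0$, depending only on $b/a$, such that the following holds for every $n\ge n_0$.
\begin{enumerate}[a)]
\item $\cZ_n$ is compact over compact subintervals of $(1,+\infty)$. For $p$ near $1$ it contains exactly one solution, which is odd. The component $\cW_n$ of $\cZ_n$ through these solutions contains an odd solution for every $p>1$.
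\item For every $m\le\bar m(n)$ a component $\cC^m_n$ of $\cZ_n$ bifurcates from $\cS^m$ and satisfies c) or d).
\item If $m\le2$, the exponents covered by $\cC^m_n$ form a half-line $[q,+\infty)$ with $q>1$. All its elements have exactly $m$ nodal domains, which are nested annular regions, and it meets no radial curve except $\cS^m$.
\item If $m\ge3$, then either $\cC^m_n=\cW_n$, or $\cC^m_n$ is compact and meets $\cS^{m'}\cup-\cS^{m'}$ for some $m'\ge3$, $m'\neq m$.
\item If $\bar m(n)$ is odd, which happens for infinitely many $n$, then $\cW_n$ bifurcates from $\cS^m$ for some $m\ge3$.
\end{enumerate}
\end{theorem}

The case $m=1$ of c) goes back to Dancer. The theorem shows that his picture extends to two nodal zones and no further. By e), alternative {\it iii)} occurs along nonradial solutions in every annulus. For the larger continua of \cite{AG} the alternative is completely decided.

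\begin{corollary}\label{cor}
Let $n\ge n_0$, $m\le\bar m(n)$, and let $C_n$ be the component of $\Sigma^m_n$ containing $\cC^m_n$. Then in \eqref{alt} case i) always occurs, case ii) never occurs with $p_k$ in a compact subset of $(1,+\infty)$, and case iii) occurs if and only if $m\ge3$.
\end{corollary}

Behind d) there is an exact multiplicity result.

\begin{theorem}\label{teo:five}
Let $n\ge n_0$. For all sufficiently large $p$, problem \eqref{eq1} has exactly five nonradial solutions in $K^n$, one on each of $\cC^1_n$, $\sigma\cC^1_n$, $\cC^2_n$, $\sigma\cC^2_n$ and $\cW_n$.
\end{theorem}

The limit $p\to+\infty$ in the plane has been much studied under a bound on $p\int|\nabla u|^2$ or on the mass. See \cite{RW,AdG,DGIP,T} for positive solutions, where the limit height $\sqrt e$ was found, and \cite{DIP,WWWZ} for nodal ones; nodal solutions with peaks are constructed in \cite{EMP}. Our blow-up analysis uses ideas from these papers and from \cite{BM}. No such bound is known in advance along a continuum, and it is false for radial solutions. We derive it from $g=0$, and then show that there is at most one ring of peaks of each sign. Local uniqueness of concentrating solutions was proved in \cite{GILY,ILY} for positive solutions and in \cite{CLZ} for two-peak nodal solutions in the disk. We give a direct proof of the version needed here.

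Our arguments are two-dimensional, and we claim nothing about the higher dimensional part of \cite{AG}. We also do not decide whether the compact case in d) ever occurs.

Section \ref{S2} treats bounded exponents and the fixed point index. Section \ref{S3} describes concentration, and Section \ref{S4} counts the solutions for large $p$. Section \ref{S5} isolates the solutions with two nodal zones, and Section \ref{S6} proves the statements above.

\section{Continua at bounded exponents}\label{S2}

We first recall the facts we need from \cite[Section 3]{AGG} and \cite[Section 3]{AG}. The index formula is an application of \cite[Theorem 1]{D83}.

\begin{proposition}\label{known}
The compact map $T(p,v)=(-\Delta)^{-1}(|v|^{p-1}v)$ preserves $K^n$. The solution $u^m_p$ is radially nondegenerate, has radial Morse index $m$, and is degenerate only for isolated values of $p$. As $p\to1$, $\|u^m_p\|_\infty^{p-1}\to\Lr_m$ and $u^m_p/\|u^m_p\|_\infty$ tends to a corresponding eigenfunction. For large $p$ one has $g(p,u^m_p)<0$. If $u^m_p$ is nondegenerate, then
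\begin{equation}\label{index}
\mathrm{index}_{K^n}(T(p,\cdot),\pm u^m_p)=\begin{cases}(-1)^m&\text{if }g(p,u^m_p)>0,\\0&\text{if }g(p,u^m_p)<0.\end{cases}
\end{equation}
\end{proposition}

In the notation of \cite{AG}, $g$ has the sign of $\nu_1(p)+n^2$. When $g>0$ the index is the Leray-Schauder index in $X^n$, and it equals $(-1)^m$ because all negative eigenvalues in $X^n$ are then radial. We say that $u$ is \emph{stable} if $g(p,u)\ge0$.

\begin{lemma}\label{bound}
For every $n\ge1$ and $P>1$, the quantity $\Theta=\|u\|_\infty^{p-1}$ is bounded above and away from zero on $\cZ_n\cap\{p\le P\}$. Moreover $\Theta\to\Lambda_n$ as $p\to1$.
\end{lemma}
\begin{proof}
Clearly $\Theta\ge\Lr_1$. Suppose that $\Theta_k\to\infty$ and $p_k\to q\in[1,P]$. Applying $\sigma$ if necessary, we may assume that $\|u_k\|_\infty$ is a positive maximum on $\varphi=0$. Rescaling there in the variables $(\log r,\varphi)$ gives a solution of $-\Delta U=|U|^{q-1}U$ with $|U|\le U(0)=1$. Its domain $H$ is $\R^2$, or a half-plane $\{y_1>-d\}$ on whose boundary $U=0$. The function $U$ is even in $y_2$, nonincreasing for $y_2>0$, and
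\[
\int q|U|^{q-1}\xi^2\le\int|\nabla\xi|^2\qquad\text{for }\xi\in C^\infty_c(H\cap\{y_2>0\}).
\]
If $q=1$ the potential equals $1$ a.e., and cut-off functions of large disks violate this inequality. If $q>1$, the limit $U_\infty(y_1)$ as $y_2\to\infty$ solves the same equation and satisfies the inequality in all of $H$. A nonzero $U_\infty$ would be periodic, and large disks again give a contradiction. Hence $U_\infty=0$, so $U>0$. But positive superharmonic functions in $\R^2$ are constant, while a bounded positive solution in a half-plane is strictly increasing in $y_1$ by \cite{D92b} and has no maximum.

If $p_k\to1$ and $\Theta_k\to\Lambda$, then along a subsequence $u_k/\|u_k\|_\infty$ tends in $C^2(\bar A)$ to an eigenfunction. Thus $p_k|u_k|^{p_k-1}\to\Lambda$ boundedly and a.e., and $g=0$ gives $\Lambda=\Lambda_n$.
\end{proof}

So $\cZ_n$ is compact over compact intervals. Over such an interval it has finitely many radial points, by Proposition \ref{known} and because the number of zeros of a nontrivial radial solution is locally constant in $C^1$.

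The next lemma is immediate unless $\Lambda_n$ is a radial eigenvalue. Most of its proof deals with that case.

\begin{lemma}\label{reson}
Let $n$ be large. If $p_k\to1$ and $u_k\in K^n$ are stable solutions with $\Theta_k\to\Lambda_n$, then $u_k$ is odd for large $k$.
\end{lemma}
\begin{proof}
Write $\hat u_k=u_k/\|u_k\|_\infty=v_k+d_k$ with $\sigma v_k=-v_k$ and $\sigma d_k=d_k$, and suppose that $v_k\neq0$. Then
\begin{equation}\label{veq}
-\Delta v_k=\Theta_kc_kv_k,\qquad c_k=\frac{p_k}2\int_{-1}^1|d_k+sv_k|^{p_k-1}ds .
\end{equation}
Along a subsequence $\hat u_k$ tends in $C^2(\bar A)$ to an eigenfunction for $\Lambda_n$. Hence $c_k\to1$ a.e., and $v_k/\|v_k\|_\infty$ tends uniformly to such an eigenfunction too. In $X^n$ these are combinations of the odd function $e_1(r)\cos n\varphi$, where $e_1>0$, and of radial ones. So there is a radial eigenfunction $e_0$, and
\[
\hat u_k\to x(r)+y(r)\cos n\varphi,\qquad x=\xi e_0,\quad y=\eta e_1,\quad \int_a^be_i^2\,r\,dr=1,
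\]
with $\xi,\eta\ge0$ not both zero. Set $I_i=\int_a^bH_i(x,y)e_i^2\,r\,dr$, where
\begin{align*}
H_0(x,y)&=\frac1{2\pi}\int_0^\pi\!\!\int_{-1}^1\log|sx+y\cos\theta|\,ds\,d\theta,\\
H_1(x,y)&=\frac2\pi\int_0^\pi\log|x+y\cos\theta|\,\sin^2\theta\,d\theta .
\end{align*}
Both functions $H_i-\log(|x|+|y|)$ are continuous off the origin and homogeneous of degree zero.

\emph{Step 1: $I_1\le I_0$.} Let $\rho_k=(\Lambda_n/\Theta_k-1)/(p_k-1)$. We have
\[
|c_k-1|/(p_k-1)\le C+\big|\log\max(|v_k|,|d_k|)\big| ,
\]
and the right-hand side is bounded in $L^2$. Indeed, if $\xi>0$ then $v_k$ converges in $C^1$ to a function with simple zeros. If $\xi=0$ then $|d_k|\ge ce_1|\cos n\varphi|$, by $C^2$ convergence and because $d_k$ vanishes wherever its limit does. Testing \eqref{veq} with $e_0$ therefore gives $\rho_k\to1+I_0$. If $\eta>0$, testing the equation of $\hat u_k$ with $e_1\cos n\varphi$ and integrating the limit by parts in $\varphi$ gives $\rho_k\to1+I_1$. If $\eta=0$, the stability inequality for $e_1\sin n\varphi$ gives $\lim\rho_k\ge1+I_1$.

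\emph{Step 2: $I_1>I_0$ for large $n$, whatever $\xi$ and $\eta$ are.} We argue along a sequence $n\to\infty$, and note that $I_1-I_0$ depends only on $\xi/\eta$. From $\Lambda_n=\int(e_1'^2+n^2e_1^2/r^2)r\,dr=(1+o(1))n^2/b^2$ we get
\[
e_1^2\,r\,dr\rightharpoonup\delta_b,\qquad \int e_1'^2=o(n^2),\qquad e_1\to0\ \text{ in }L^1 .
\]
With $\vartheta=\sqrt{\Lambda_n}(b-r)$, the radial equation gives $e_0=\pm(r(b-a)/2)^{-1/2}(\sin\vartheta+o(1))$, the error being small in $C^1$ with respect to $\vartheta$.

If $\xi/\eta\to0$, take $\eta=1$. Then $I_1\ge\int e_1^2\log e_1\,r\,dr-C\ge-C'$, while Jensen's inequality gives $I_0\le\log\int(\xi|e_0|+e_1)e_0^2\,r\,dr\to-\infty$.

Otherwise we may normalize so that $x=\pm\sqrt{b/r}\,(\sin\vartheta+o(1))$ and $y\to0$ in $L^1$. Since $H_0(x,0)=\log|x|-1$ and $\frac2\pi\int_0^\pi\sin^2\vartheta\log\sin\vartheta\,d\vartheta=\frac12-\log2$,
\[
I_0\to\frac1{2(b-a)}\int_a^b\log\frac br\,dr-\frac12-\log2=-\log2-\frac{a\log(b/a)}{2(b-a)} .
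\]
Split $(a,b)$ into periods $J$ of $\sin\vartheta$. Then $\sum|J|(\mathrm{osc}_Je_1)^2\to0$. Hence, outside a family of periods with $\sum|J|\max_Je_1^2\to0$, we have $r=b+o(1)$ and $\max_Je_1=(1+o(1))\min_Je_1$. The exceptional periods contribute at least $-o(1)$ to $I_1$, because $H_1\ge\log|x|-C$. On the others we use that the mean in $\vartheta$ of $\log|\sin\vartheta+c|$ is at least $-\log2$ for every real $c$. The same then holds for $H_1(\sin\vartheta,y)$ with $y$ constant. Thus $\liminf I_1\ge-\log2>\lim I_0$.
\end{proof}

\begin{lemma}\label{W}
Part a) of Theorem \ref{teo:main} holds for large $n$.
\end{lemma}
\begin{proof}
By Lemmas \ref{bound} and \ref{reson}, all elements of $\cZ_n$ with $p$ near $1$ are odd. Odd elements restrict to positive Dirichlet solutions in the sector $|\varphi|<\pi/(2n)$. Conversely, moving planes \cite{BN} in the variables $(\log r,\varphi)$ show that every such positive solution is even in $\varphi$ and decreasing in $|\varphi|$. So it extends to an odd element of $\cZ_n$.

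A positive solution exists by minimization. For $p$ near $1$, Lemma \ref{bound} shows that $p\Theta$ is below the second eigenvalue of the sector. Hence every positive solution is nondegenerate with Morse index one, and the difference of two of them cannot change sign. The identity $\int u\tilde u(u^{p-1}-\tilde u^{p-1})=0$ then gives uniqueness. So the nonzero fixed points of $v\mapsto(-\Delta)^{-1}(v^+)^p$ in the sector have total degree $-1$. By Lemma \ref{bound} and Leray-Schauder continuation, the component of the initial arc covers $(1,+\infty)$.
\end{proof}

At a radial point of $\cZ_n$ put $j=1$ if $g$ passes from positive to negative along the radial curve as $p$ increases. Put $j=-1$ in the opposite case, and $j=0$ if $g$ keeps its sign. For a component $\cC$ of $\cZ_n$, let $J_m(\cC)$ be the sum of $j$ over $\cC\cap(\cS^m\cup-\cS^m)$. For $n$ large and $p$ near $1$, $g(p,u^m_p)$ is positive if $m\le\bar m(n)$ and negative otherwise. This follows from Proposition \ref{known}, and from Lemma \ref{reson} if $\Lr_m=\Lambda_n$. Therefore
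\begin{equation}\label{total}
\sum_{\cC}J_m(\cC)=\begin{cases}2&\text{if }m\le\bar m(n),\\0&\text{if }m>\bar m(n).\end{cases}
\end{equation}

\begin{lemma}\label{degree}
If a component $\cC$ of $\cZ_n$ is compact, then $\sum_m(-1)^mJ_m(\cC)=0$.
\end{lemma}
\begin{proof}
We follow Rabinowitz \cite{R}. Since $\cZ_n$ is locally compact, $\cC$ lies in a compact, relatively open set $\mathcal Y\subset\cZ_n$ with the same radial points as $\cC$. Except at the exponents of these points, the slice $\mathcal Y_p$ is a compact isolated set of fixed points of $T(p,\cdot)$ in $K^n$. Its index $I(p)$ is locally constant, and vanishes for $p$ near $1$ and for large $p$. Near an exceptional exponent $p_0$, add to $\mathcal Y_p$ the solutions on the radial curves which meet $\cC$ at $p_0$. The resulting set is isolated and has constant index. By \eqref{index}, the jump of $I$ at $p_0$ is the sum of $(-1)^mj$ over those radial points. The jumps add up to zero.
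\end{proof}

\section{Concentration for large exponents}\label{S3}

Put $t=n\log(r/a)$, $\theta=n\varphi$, $L=n\log(b/a)$, $\kappa=2/n$, and multiply $u$ by $(a/n)^{2/(p-1)}$. Problem \eqref{eq1} becomes
\[
-\Delta u=\omega:=e^{\kappa t}|u|^{p-1}u\ \text{ in }\Omega=(0,L)\times\mathbb S^1,\qquad u=0\ \text{ on }\partial\Omega,
\]
with $1\le e^{\kappa t}\le(b/a)^2$. Let $G$ be the Green function of $\Omega$, let a bar denote the mean in $\theta$, and set
\[
V=pe^{\kappa t}|u|^{p-1},\qquad F=\frac{e^{\kappa t}|u|^{p+1}}{p+1},\qquad M=\|u\|_\infty,\qquad\mu=\int_\Omega|\omega| .
\]
For $(p,u)\in\cZ_n$, the function $u$ is even in $\theta$ and nonincreasing in $\theta$ on $\Omega^+=(0,L)\times(0,\pi)$. The first eigenvalue of $-\Delta-V$ in $\Omega^+$ is zero, so $\max V\ge1$. We shall use the quantity
\[
E(t)=\int_{\mathbb S^1}(u_t^2-u_\theta^2+2F)\,d\theta,\qquad\text{for which}\quad E'=2\kappa\int_{\mathbb S^1}F\,d\theta\ge0 .
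\]
Near $\partial\Omega$ we extend $u$ oddly and the weight evenly. The \emph{rescaling} of $u$ at $x_0$ is
\[
U(y)=p\Big(\frac{u(x_0+\e y)}{u(x_0)}-1\Big),\qquad\e=V(x_0)^{-1/2}.
\]
Let $p\ge2$ and $|u(x_0)|=M$. Then $\e\le b/a$, $U\le0=U(0)$ and $|\Delta U|\le C$. By Harnack's inequality and gradient estimates, $|U|\le1$ in a fixed disk $B_c$. Hence, with constants depending only on $b/a$,
\begin{equation}\label{basic}
\begin{gathered}
\int_{B_{c\e}(x_0)}|\omega|\ge\frac{cM}p,\qquad M\le Cp\mu,\\
\int_\Omega F\le\frac{M\mu}p\le C\mu^2,\qquad E(L)-E(0)\le C\kappa\mu^2 .
\end{gathered}
\end{equation}
From now on we pass to subsequences freely and usually omit the index.

\begin{lemma}\label{noatom}
Consider a sequence of solutions and numbers $c_k>0$ with $c_k\mu+c_k^2E(L)\le C$. Then no weak limit of $c_k\omega$ has an atom on the boundary.
\end{lemma}
\begin{proof}
Let $z=t+i\theta$ and let $z_0$ lie on $t=0$; the other end is similar. Take a cut-off function $\chi$ equal to $1$ near $z_0$, and the harmonic function $\eta_\delta=\mathrm{Re}\,\frac{\delta}{\delta+z-z_0}$. Then
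\[
\int c_k\omega\,\chi\eta_\delta=\int_{t=0}c_ku_t\,\chi\eta_\delta\,d\theta-\int c_ku\,\Delta(\chi\eta_\delta).
\]
Here $c_ku_t(0,\cdot)$ is bounded in $L^2$ and $c_ku$ is bounded in $L^1_{loc}$. So the right-hand side tends to zero with $\delta$, uniformly in $k$. On the other hand $\chi\eta_\delta$ tends boundedly to the indicator function of $z_0$.
\end{proof}

In the next lemma $n$ is either fixed or tends to infinity. After translating given points $\tau\in[0,L]$ to $t=0$, the cylinders converge to a finite, half-infinite or entire cylinder $\Omega_\infty$.

\begin{lemma}\label{profile}
Let $(p,u)\in\cZ_n$ with $p\to\infty$ and $p\mu+p^2E(L)\le C$. Then $\bar u(\tau)\to\ell$ and $p(u-\bar u(\tau))\to\psi$, in $L^1_{loc}$ and in $C^1_{loc}(\bar\Omega_\infty\setminus\Sigma)$, where $\Sigma=\{x_j\}$ is a finite set of interior points. Off $\Sigma$ we have $V\to V_\infty$ locally uniformly, and
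\[
-\Delta\psi=\sum_j8\pi\epsilon_jM_j\delta_{x_j}+\ell V_\infty,\qquad p|\omega|\rightharpoonup\sum_j8\pi M_j\delta_{x_j}+V_\infty .
\]
Moreover:
\begin{enumerate}[a)]
\item Each $x_j$ lies on $\theta=0$ with $\epsilon_j=1$, or on $\theta=\pi$ with $\epsilon_j=-1$. The maximum of $|u|$ near $x_j$ tends to $M_j\ge1$, and $M_j(1-2\log M_j)=\epsilon_j\ell$.
\item The rescaling at that maximum tends to $-2\log(1+|y|^2/8)$, and this bubble carries the whole atom. The limit of $p^2F$ has the atom $8\pi M_j^2$ at $x_j$.
\item Either $V_\infty=0$, or else $\Omega_\infty$ is entire, $|\ell|=1$, $V_\infty=ce^{\ell\psi}$ with $c>0$, and $\epsilon_j=-\ell$ for all $j$. If $\Omega_\infty$ has a boundary, then $\ell=0$ and so $M_j=\sqrt e$.
\item At each infinite end $V_\infty\to0$, $\psi_\theta\to0$ and $\psi_t$ tends to a constant.
\end{enumerate}
\end{lemma}
We call $\psi$ the \emph{profile} at $\tau$ and the points $x_j$ its \emph{peaks}. Its \emph{mass} is that of the weak limit of $p|\omega|$.
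\begin{proof}
By \eqref{basic}, $M\le C$. Also $|p\bar u'|\le C$. The kernel $G-\bar G$ decays like $e^{-|t-s|}$ uniformly in $n$, so $p(u-\bar u)$ is bounded in $W^{1,q}$, $q<2$, uniformly on pieces of unit length. This gives $\psi$, and $\ell=0$ if there is a boundary.

Suppose that $V(y_k)\to\infty$. The doubling lemma \cite[Lemma 5.1]{PQS} provides points $x_k=y_k+o(1)$ with $V(x_k)\ge V(y_k)$ and $V\le4V(x_k)$ on disks of radius $S_kV(x_k)^{-1/2}$, where $S_k\to\infty$. The rescalings at $x_k$ are bounded above and have bounded Laplacian, so they converge to an entire solution of $-\Delta U=e^U$. By \cite{CL}, $\int e^U$ is either infinite or equal to $8\pi$, and in the second case $U$ is a standard bubble. Since $\liminf|u(x_k)|\ge1$, we find that
\begin{equation}\label{epsreg}
V(y_k)\to\infty\quad\Longrightarrow\quad\liminf\int_{B_\rho(y_k)}p|\omega|\ge8\pi\quad\text{for all }\rho>0 .
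\end{equation}
Let $\Sigma$ be the set of atoms of $\lim p|\omega|$ with mass $m_j\ge8\pi$. Off $\Sigma$ both $V$ and $p|\omega|=V|u|$ are locally bounded. This gives the $C^1$ convergence, and shows that $V$ tends either to $0$ or, if $|\ell|=1$, to $ce^{\ell\psi}$.

If $V(y_k)\to\infty$ and $u(y_k)>0$, then by monotonicity $V\to\infty$ on the whole arc from $y_k$ to the line $\theta=0$. As $\Sigma$ is finite, $p\omega^+$ is locally bounded away from $\theta=0$. Likewise $p\omega^-$ is locally bounded away from $\theta=\pi$. So each atom has the stated position and sign, and it is interior by Lemma \ref{noatom}. If $V_\infty\ne0$ and $\epsilon_j=\ell$, then $V_\infty\ge c|x-x_j|^{-4}$, which is not integrable. This proves the sign condition in c), and shows that $V_\infty$ is bounded near $\Sigma$. Thus $\psi+\frac{\epsilon_jm_j}{2\pi}\log|x-x_j|$ is $C^1$ near $x_j$.

In the Pohozaev identity on $B_\rho(x_j)$,
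\[
\int_{B_\rho}\big(2+\kappa(t-t_j)\big)F=\rho\int_{\partial B_\rho}\Big(u_\nu^2-\tfrac12|\nabla u|^2+F\Big),
\]
multiply by $p^2$, let $p\to\infty$ and then $\rho\to0$. The atom of $\lim p^2F$ is found to be $m_j^2/(8\pi)$. Since $p^2F\le|u|\,p|\omega|$, we get $m_j\le8\pi M_j$, where $M_j\geq1$ is the limit of the local maxima of $|u|$. The maximum points tend to $x_j$, and the bubble there already carries the mass $8\pi M_j$. So $m_j=8\pi M_j$, and b) follows.

Green's formula in a small disk $B_\rho$ centred at the maximum point gives
\[
M_j=\epsilon_j\ell+\frac{\epsilon_j}{2\pi}\int_{B_\rho}\frac1p\log\frac\rho{|y|}\;p\omega\,dy+o(1).
\]
The factor $\frac1p\log(\rho/|y|)$ is bounded for $|y|\ge\e$, and tends to $\frac12\log M_j$ on the scale of the bubble. Also $\int_{B_\e}\log(\e/|y|)|\omega|=O(1/p)$, and the mass outside the bubble tends to zero with $\rho$. Hence $M_j=\epsilon_j\ell+2M_j\log M_j$.

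Finally, the mass is finite, so \eqref{epsreg} and a diagonal argument show that $V_\infty$ is bounded near an infinite end. Then $\nabla\psi$ is bounded there, so $V_\infty$ is Lipschitz and integrable, and tends to zero. Translates of $\psi-\bar\psi$ converge to a bounded harmonic function with zero means, that is, to zero. This gives d).
\end{proof}

For fixed $n$ the hypotheses of Lemma \ref{profile} hold automatically.

\begin{proposition}\label{conc}
Fix $n\ge1$ and let $(p,u)\in\cZ_n$ with $p\to\infty$. Then $p\mu+p^2E(L)\le C$. Consequently $pu\to8\pi\sqrt e\sum_j\epsilon_jG(\cdot,x_j)$ along a subsequence, with at least one peak.
\end{proposition}
\begin{proof}
\emph{Step 1: the mass is close to two lines.} Stability, tested with $u\eta(\theta)$, gives $(p-1)\int\omega u\eta^2\le\int u^2\eta'^2$. Take $\eta=\sin^2\theta$ and $I=\int|u|^{p+1}\sin^4\theta$. From $\|u\|_2\le C\mu$ and H\"older's inequality,
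\[
I\le\frac Cp\int u^2\sin^2\theta\le\frac Cp\min\big(\mu^2,I^{2/(p+1)}\big).
\]
Hence $I\le Cp^{-1}\min(\mu^2,1)$ and $\int|\omega|\sin^4\theta\le CI^{p/(p+1)}\le C\mu/p$. By monotonicity, $\omega^\pm/\mu\rightharpoonup\nu_\pm$ on $\bar\Omega$, where $\nu_+$ is carried by $\theta=0$, $\nu_-$ by $\theta=\pi$, and the total mass is $1$. Moreover $u/\mu\to v$ in $L^2$, with $v\in W^{1,q}_0(\Omega)$ for $q<2$ and $-\Delta v=\nu_+-\nu_-$ in $\Omega$. For cut-off functions $\eta$ vanishing near the two lines,
\begin{equation}\label{cacc}
\int|\nabla(u\eta)|^2=\int u^2|\nabla\eta|^2+O(\mu^2/p).
\end{equation}
The limit $v$ is harmonic in $\Omega^+$ and satisfies this identity without error. So $u/\mu\to v$ strongly in $H^1_{loc}(\Omega^+)$.

\emph{Step 2: no mass reaches the boundary.} The quantity $E^*=\int_0^L(u_\theta^2-u_t^2+2F)\,dt$ does not depend on $\theta$, so $|E^*|\le C\mu^2$ by \eqref{cacc} and \eqref{basic}. Then
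\[
LE(0)\le\int_0^LE\,dt=4\int_\Omega F-2\pi E^*\le C\mu^2 ,
\]
and $E(L)\le C\mu^2$. By Lemma \ref{noatom}, $\nu_\pm$ do not charge $\partial\Omega$. In particular $v\neq0$.

\emph{Step 3: $M\ge cp\mu$.} Extend $u$ oddly to a torus and consider the Hopf differential $Q=(u_t-iu_\theta)^2$. It satisfies $\partial_{\bar z}Q=-2\partial_zF\pm\kappa F$, the sign depending on the half of the torus. Suppose that $\int F=o(\mu^2)$. Then the nonconstant Fourier coefficients of $Q/\mu^2$ tend to zero uniformly. By Step 1, $(v_t-iv_\theta)^2$ is constant in $\Omega^+$. So $v$ is affine there and vanishes at both ends, whence $v=0$, a contradiction. Thus $c\mu^2\le\int F\le M\mu/p$.

\emph{Step 4: $M\le C$.} Suppose that $M\to\infty$. We may assume $M=u(x_0)$ with $x_0$ on $\theta=0$. By \eqref{basic} and Step 3, $x_0$ tends to an atom of $\nu_+$, hence to an interior point. On $(0,\pi)$ the function $G(x_0,\cdot)$ is nonincreasing in $\theta$ and $\omega^-$ is nondecreasing. Chebyshev's integral inequality gives $\int G(x_0,\cdot)\omega^-\le\int\bar G\omega^-\le C\mu$. Therefore
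\[
M=\int G(x_0,\cdot)\,\omega\ge\frac{cM}p\log\frac1\e-C\mu\ge c'M\log M-\frac{C'M}p ,
\]
which is absurd.

Steps 2--4 give the bounds. Now apply Lemma \ref{profile} with $\tau=0$. There is a peak because $V_\infty=0$ and $\max V\ge1$.
\end{proof}

\section{The number of solutions for large exponents}\label{S4}

We first locate the peaks in Proposition \ref{conc}. Multiply the equation by $p^2u_t$, integrate over a small disk around $x_j$, and use Lemma \ref{profile} b). In the limit, the regular part of $8\pi\epsilon_j\sum_i\epsilon_iG(\cdot,x_i)$ has $t$-derivative $-\kappa$ at $x_j$. To make this explicit, define by symmetric summation
\[
\alpha(t)=2\sum_{k\in\mathbb Z}\coth\Big(\frac t2-kL\Big),\qquad\beta(t)=2\sum_{k\in\mathbb Z}\tanh\Big(\frac t2-kL\Big).
\]
Both functions are odd and increase by $4$ when $t$ increases by $2L$, so $\alpha(L)=\beta(L)=2$. We have $\beta'>0$. On $(0,2L)$ we have $\alpha'<0$, and $\alpha$ goes from $+\infty$ to $-\infty$. Set
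\[
\mathsf A(t,s)=\alpha(t+s)-\alpha(t-s),\qquad\mathsf B(t,s)=\beta(t+s)-\beta(t-s).
\]
For $t,s\in(0,L)$ these properties give
\begin{equation}\label{AB}
0<\mathsf B(t,s)<4,\qquad\mathsf A(t,s)>4\ \text{ if }t<s,\qquad\mathsf A(t,s)<0\ \text{ if }t>s .
\end{equation}
The fundamental solution on the entire cylinder is $-\frac1{4\pi}\log(\cosh t-\cos\theta)$. By the method of images, $8\pi\partial_tG((t,0),y)$ equals $\mathsf A(t,s)-4s/L$ for $y=(s,0)$, and $\mathsf B(t,s)-4s/L$ for $y=(s,\pi)$.

Let the positive peaks be at $t_1<\dots<t_{N_+}$ and the negative ones at $s_1<\dots<s_{N_-}$. With $\Gamma=\frac4L(\sum t_i-\sum s_i)$ we obtain
\begin{equation}\label{bal}
\begin{aligned}
\alpha(2t_j)+\sum_{i\ne j}\mathsf A(t_j,t_i)-\sum_i\mathsf B(t_j,s_i)-\Gamma+\kappa&=0,\\
\alpha(2s_j)+\sum_{i\ne j}\mathsf A(s_j,s_i)-\sum_i\mathsf B(s_j,t_i)+\Gamma+\kappa&=0 .
\end{aligned}
\end{equation}

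\begin{lemma}\label{config}
For every $n\ge1$, system \eqref{bal} forces $N_+\le1$ and $N_-\le1$. For large $n$ it has at most five solutions with $N_++N_-\ge1$, and its Jacobian is nonzero at each of them.
\end{lemma}
\begin{proof}
Let $N_+\ge2$. The equations for $t_1$ and $t_{N_+}$, together with \eqref{AB}, give
\[
\alpha(2t_1)+4(N_+-1)-4N_-<\Gamma-\kappa<\alpha(2t_{N_+})<\alpha(2t_1).
\]
So $N_-\ge N_+$, and by symmetry $N_+=N_-=:N$. The function
\[
\Phi(t,s)=\alpha(2t)+\alpha(2s)-\mathsf B(t,s)-\mathsf B(s,t)=\alpha(2t)+\alpha(2s)-2\beta(t+s)
\]
has negative partial derivatives. Add the equations for $t_1$ and $s_1$, and then those for $t_N$ and $s_N$. By \eqref{AB} we get $\Phi(t_1,s_1)<-2\kappa<\Phi(t_N,s_N)$, a contradiction. The case $N_-\ge2$ is symmetric.

A single peak of either sign solves $\alpha(2t)-4t/L+\kappa=0$, which has one simple root. For two peaks the system is equivalent to
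\[
\Phi(t,s)=-2\kappa,\qquad\Xi:=\alpha(2t)-\alpha(2s)+2\beta(d)-8d/L=0,\qquad d=t-s .
\]
The first equation defines a curve parametrized by $d$, with $t'=\Phi_s/(\Phi_t+\Phi_s)\in(0,1)$ and $s'=t'-1$. Along it
\[
\Xi'=2\alpha'(2t)t'-2\alpha'(2s)s'+2\beta'(d)-8/L .
\]
By symmetry let $d\ge0$. Then $2\tanh(d/2)\le\beta(d)<2$, so $\Xi=0$ forces $d<L/2$. Let $n\to\infty$, and consider points of the curve with $0\le d\le L/2$. At points of $(0,2L)$ whose distance from the endpoints is $\delta\ge1$, the quantities $\alpha-2$, $\beta-2$, $\alpha'$, $\beta'$ are $O(e^{-\delta})$.

Since $\Phi(t,L-t)=0$, we have $t+s>L$, hence $s>L/4$. Then $2-\alpha(2t)\le2\kappa+\alpha(L/2)-2\to0$, so $L-t\to\infty$. It follows that $\alpha-2$ and $\alpha'$ are $o(1)$ on $[2s,2t]$. Therefore
\[
\Xi=(2+o(1))\beta(d)-8d/L,\qquad\Xi'(0)=2+o(1).
\]
So $d=0$ is a simple zero, and any positive zero satisfies $d/L\to1/2$. For $L/4\le d\le L/2$ we have $s<3L/4$ and $t+s<7L/4$. Hence $\beta'(d)$, $\alpha'(2s)$ and $\Phi_s$ are $O(e^{-L/4})$. As $|2\alpha'(2t)t'|\le|\Phi_s|$, we get $\Xi'=-8/L+O(e^{-L/4})<0$ there. Thus there is at most one positive zero, and it is simple.
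\end{proof}

We next show that each configuration comes from at most one solution. The tool is a weighted estimate of a type familiar from \cite{PR}. Put $\varpi_\e(x)=\e^{-2}(1+|x|/\e)^{-3}$.

\begin{lemma}\label{weighted}
Fix $\rho>0$ and let $\e\to0$. Suppose that $|c_\e|\le C\varpi_\e$ in $B_\rho$ and that $\e^2c_\e(\e y)\to(1+|y|^2/8)^{-2}$ locally uniformly. Then for small $\e$, every $h\in C^2(\bar B_\rho)$ with $h(0)=0$ and $\nabla h(0)=0$ satisfies
\[
\sup_{B_\rho}|x|^{-3/2}|h|\le C\Big(\sup_{\partial B_\rho}|h|+\sup_{B_\rho}|x|^{1/2}|\Delta h+c_\e h|\Big).
\]
\end{lemma}
\begin{proof}
Otherwise, along a sequence, the left-hand side equals $1$ and is attained where $|x|=\delta$, while the bracket tends to zero. If $\delta\not\to0$, the limit of $h$ is a nonzero harmonic function with zero boundary values, which is impossible. So $\delta\to0$, and $\delta^{-3/2}h(\delta y)$ tends to some $H\ne0$ with $|H|\le|y|^{3/2}$. If $\delta/\e$ tends to $0$ or $\infty$, then $H$ is entire and harmonic, hence zero. In the remaining case, after a dilation, $\Delta H+8(1+|y|^2)^{-2}H=0$. The regular solution in the Fourier mode $l$ is
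\[
|y|^l\,\frac{(l+1)+(l-1)|y|^2}{1+|y|^2}.
\]
It violates the bound at the origin if $l\le1$, and at infinity if $l\ge2$. Again $H=0$.
\end{proof}

\begin{proposition}\label{atmost}
Let $n$ be large. For large $p$ the set $\cZ_n$ contains at most five solutions, and none of them is radial.
\end{proposition}
\begin{proof}
Radial solutions are excluded by Proposition \ref{conc}. By Lemma \ref{config}, it remains to exclude two sequences $u\ne\tilde u$ with the same exponents $p\to\infty$ and the same limit configuration.

We return to the variables of \eqref{eq1}, where each peak becomes a ring of $n$ points. For a configuration $\xi=(\xi_j)$ made of such rings, write
\begin{equation}\label{Psi}
\Psi_\xi=8\pi\sqrt e\sum_i\epsilon_iG_A(\cdot,\xi_i),\qquad\epsilon_j\Psi_\xi(\xi_j+x)=-4\sqrt e\log|x|+\gamma_j(\xi,x).
\end{equation}
The radial component of $\nabla_x\gamma_j(\xi,0)$ is $n\sqrt e/|\xi_j|$ times the left-hand side of \eqref{bal}; the term $\kappa$ comes from the change of variable in the logarithm. We have $pu,p\tilde u\to\Psi:=\Psi_{\xi^0}$ in $C^1_{loc}(\bar A\setminus\{\xi^0_j\})$.

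Fix a small $\rho$. Let $\xi_j$ be maximum points of $\epsilon_ju$ near $\xi^0_j$, chosen symmetrically on the rays through $\xi_j^0$. Put $u_j(x)=\epsilon_ju(\xi_j+x)$ and $\e^{-2}=pu_j(0)^{p-1}$. The function $u_j$ is positive on $\partial B_{2\rho}$, hence in $B_{2\rho}$ by angular monotonicity.

\emph{Step 1: comparison with a radial solution.} Let $f(s)=(s^+)^p$. Let $W_1$ be the radial solution of $-\Delta W=f(W)$ in $\R^2$ which is positive exactly in the unit disk, and let $W_R=R^{-2/(p-1)}W_1(\cdot/R)$. By \cite{RW,AdG}, $W_1(0)\to\sqrt e$ and $pW_1\to-4\sqrt e\log|x|$ in $C^1_{loc}(\R^2\setminus\{0\})$. Choose $R=R_j$ so that $W_R(0)=u_j(0)$. Then $R^{2/(p-1)}\to1$ and $|x||\nabla W_R|\le C/p$. We claim that both $w=W_R$ and $w=u_j$ satisfy
\begin{equation}\label{decay}
p\big(w(x)/w(0)-1\big)\le C-\tfrac72\log(1+|x|/\e)\qquad\text{in }B_\rho .
\end{equation}
For $W_R$ this holds because its rescaling tends to the bubble and $|x||\nabla W_R|$ is nondecreasing. For $u_j$ we use
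\[
p\big(u_j(x)-u_j(0)\big)=\frac1{2\pi}\int_{B_{2\rho}}\log\frac{|y|}{|x-y|}\;pu_j^p\,dy+O(1).
\]
For large fixed $S$, all but an arbitrarily small part of the mass $8\pi u_j(0)+o(1)$ lies in $B_{S\e}$. If $|x|\ge2S\e$, the logarithm is at most $\log(2S\e/|x|)$ there. Elsewhere it is at most $\log(1+|x|/\e)+\log^+(\e/|x-y|)$, and $pu_j^p\le C\e^{-2}$. This proves \eqref{decay}. Consequently
\begin{equation}\label{fbound}
f'(s)+p^{-1}f''(s)\le C\varpi_\e(x)\qquad\text{whenever }s\le\max(u_j,W_R)(x)+O(1/p).
\end{equation}

Lemma \ref{weighted} now applies to $h=u_j-W_R$, and gives $|h|\le C|x|^{3/2}\sup_{\partial B_\rho}|h|$. The oscillation of $h$ on $B_\rho\setminus B_\delta$ is at most $C_\delta/p$. Hence $\sup_{\partial B_\rho}|h|\le C\delta^{3/2}\sup_{\partial B_\rho}|h|+C_\delta/p$, and a small $\delta$ gives
\[
|h|\le C|x|^{3/2}/p .
\]
In particular $pW_R$ is bounded on $\partial B_\rho$, so $\log R$ is bounded. The same holds for the objects $\tilde\xi_j$, $\tilde R_j$, $\tilde h$ built from $\tilde u$.

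\emph{Step 2: the difference.} Let $A'=A\setminus\bigcup_j B_{\rho/2}(\xi^0_j)$ and
\[
D=\sum_j\big(|\xi_j-\tilde\xi_j|+|\log(R_j/\tilde R_j)|\big)+p\|u-\tilde u\|_{L^\infty(A')} .
\]
By unique continuation $D>0$. The function $pR\,\partial_RW_R=-\frac{2p}{p-1}W_R-p\,x\cdot\nabla W_R$ is bounded in $B_\rho$ and tends to $4\sqrt e$ off the origin. So $|W_R-W_{\tilde R}|\le CD/p$ in $B_\rho$, and $|h-\tilde h|\le CD/p$ on $\partial B_\rho$. Next,
\[
-\Delta(h-\tilde h)=f(W_R+h)-f(W_R+\tilde h)+\mathcal E ,
\]
where, by \eqref{fbound},
\[
|\mathcal E|=\big|f(W_R+\tilde h)-f(W_R)-f(W_{\tilde R}+\tilde h)+f(W_{\tilde R})\big|\le\frac{CD}p|x|^{3/2}\varpi_\e .
\]
Since $|x|^2\varpi_\e\le1$, Lemma \ref{weighted} gives $|h-\tilde h|\le CD|x|^{3/2}/p$.

Let $\dot\xi=\lim(\xi-\tilde\xi)/D$ and $\dot R_j=\lim\log(R_j/\tilde R_j)/D$. By these estimates $p(u-\tilde u)/D$ is locally bounded off the peaks. It converges to a function $Z$ which is harmonic there, vanishes on $\partial A$, and satisfies
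\[
\epsilon_j\big(Z+\dot\xi_j\cdot\nabla\Psi\big)(\xi^0_j+x)=4\sqrt e\,\dot R_j+O(|x|^{3/2}).
\]
Differentiating \eqref{Psi} at $\xi^0$ in the direction $\dot\xi$ gives $\epsilon_j(\dot\Psi+\dot\xi_j\cdot\nabla\Psi)(\xi^0_j+x)=\dot\gamma_j(x)$, a smooth function. So $Z-\dot\Psi$ is bounded and harmonic with zero boundary values, and $Z=\dot\Psi$. It follows that $\nabla\dot\gamma_j(0)=0$, which means that $\dot\xi$ solves the linearization of \eqref{bal}. By Lemma \ref{config}, $\dot\xi=0$. Then $Z=0$ and $\dot R_j=0$, contradicting the definition of $D$.
\end{proof}

\section{Solutions with two nodal zones}\label{S5}

Nodal lines of a solution in $K^n$ may touch the boundary, so counting nodal domains does not separate continua. We use instead the ratio between the mass and the boundary flux. In the cylinder variables let $\lambda=p\sqrt{E(0)/(2\pi)}$, and define the closed set
\[
\cG_n=\{(p,u)\in\cZ_n:\ p\ge2,\quad\lambda\le3.4,\quad7.6\,\pi\lambda\le p\mu\le8.4\,\pi\lambda\}.
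\]
The constants are chosen so that $2\sqrt e<3.4$ and $4.4\cdot3.4<16$.

\begin{proposition}\label{two}
For large $n$ the set $\cG_n$ is open in $\cZ_n$. Each of its elements has $u_t\neq0$ on $\partial\Omega$, and its nodal set in $\Omega$ is one closed curve $t=t(\theta)$.
\end{proposition}
\begin{proof}
Take any sequence $(p,u)\in\cG_n$ with $n\to\infty$. It suffices to show, along a subsequence, that $p\to\infty$, $\lim\lambda\le2\sqrt e$, $p\mu/\lambda\to8\pi$, and that the nodal description holds.

From $\max V\ge1$ we get $M\ge c$. So $c\le p\mu\le C$ by \eqref{basic}, and $\lambda$ has a positive limit, still called $\lambda$. By \eqref{basic} again, $M\le C$ and
\begin{equation}\label{Econst}
p^2E(t)\to2\pi\lambda^2\qquad\text{uniformly on }[0,L].
\end{equation}
Suppose that $p$ is bounded. As $\mu\le C$ and $L\to\infty$, we would have $u\to0$ in $C^1$ on suitable pieces of unit length, contrary to \eqref{Econst}. Thus $p\to\infty$ and Lemma \ref{profile} applies. Since $p^2F\to V_\infty$ off the peaks, \eqref{Econst} shows that every profile has slope $\psi_t\to\pm\lambda$ at each infinite end. In particular the signed mass $\int-\Delta\psi$ of an entire profile is $0$ or $\pm4\pi\lambda$.

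\emph{Step 1: decomposition.} A profile of zero mass is affine with slope $\pm\lambda$. Any other has mass at least $\min(8\pi,4\pi\lambda)$. So there is a maximal finite family of sequences $\tau^1,\dots,\tau^l$, at diverging mutual distances, whose profiles have positive mass. Given a small $\delta>0$, maximality provides $T_0$ such that, for large $n$,
\[
V\le\delta\quad\text{and}\quad\big||pu_t|-\lambda\big|\le\delta\qquad\text{where }\min_i|t-\tau^i|\ge T_0 .
\]
We call the components of this region necks. On a neck $u$ is monotone in $t$, so
\[
\int p|\omega|\le C\int p^2|u|^p|u_t|\le Cp\sup|u|^{p+1}\le C\delta .
\]
Hence $\lim p\mu$ is the sum of the masses of the $l$ profiles.

Some neck has diverging length, so $p\max|\bar u|\to\infty$. Applying $\sigma$, we may assume $\max|\bar u|=\max\bar u$. We call the profile at this maximum the main one. It is entire, has $\ell\ge0$, and has slopes $\lambda$ on the left and $-\lambda$ on the right. So it is a translate of one of the $l$ profiles, with signed mass $4\pi\lambda$. Moreover
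\begin{equation}\label{excess}
\lim p\mu-4\pi\lambda\le4.4\,\pi\lambda<16\pi .
\end{equation}

\emph{Step 2: entire profiles.} By \eqref{excess}, in no profile can the positive and the negative part of $-\Delta\psi$ both have mass at least $8\pi$. If $V_\infty\ne0$, its integrability forces $\ell\psi\to-\infty$ at both ends, so the signed mass is $4\pi\lambda\ell$. A peak would have the opposite sign, and both parts would then be at least $8\pi$. So there are no peaks. If $V_\infty=0$ and the mass is positive, all peaks have the same sign. Their total mass is $4\pi\lambda<16\pi$, so there is exactly one. In both cases the mass is $4\pi\lambda$.

\emph{Step 3: $\lambda\le2\sqrt e$.} If the main profile has a peak, then $\lambda=2M_1$ and $M_1(1-2\log M_1)=\ell\ge0$, so $M_1\le\sqrt e$. Otherwise $U=\log V_\infty$ solves $-\Delta U=e^U$ on the entire cylinder, and we use a classical argument (see \cite{CW}). The function $U_{zz}-\frac12U_z^2$ is holomorphic and tends to $-\lambda^2/8$ at both ends, so it is constant. Hence the real function $Y=e^{-U/2}$ solves $Y_{zz}=\lambda^2Y/16$. It is therefore a combination of $e^{\pm\lambda t/2}$ and $e^{\pm i\lambda\theta/2}$. If $2<\lambda<4$, periodicity excludes the last two terms, and
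\[
V_\infty=\tfrac12\lambda^2\,\mathrm{sech}^2\big(\lambda(t-t_0)/2\big).
\]
Then $\mathrm{sech}(\lambda(t-t_0)/2)\sin\theta$ is an eigenfunction of $-\Delta-V_\infty$ with eigenvalue $1-\lambda^2/4<0$, contrary to stability. So $\lambda\le2$ in this case.

\emph{Step 4: profiles with a boundary have zero mass.} Otherwise, by Lemma \ref{profile} c) and \eqref{excess}, such a profile has exactly one peak, across which $\bar\psi'$ jumps by $4\sqrt e$. At the infinite end $|\bar\psi'|=\lambda$. On the boundary $\psi_t$ is a constant plus a nonzero multiple of a Poisson kernel, and $\psi_t^2$ has mean $\lambda^2$ by \eqref{Econst}. So $|\bar\psi'|<\lambda$ there. Thus $4\sqrt e<2\lambda$, contradicting Step 3.

\emph{Step 5: conclusion.} Now $\lim p\mu=4\pi\lambda l$, so $l=2$. There are three necks of diverging length, and $u_t$ has alternating signs on them, say $+,-,+$. Then $u>0$ on the first neck and $u<0$ on the last, while $p\bar u(\tau^1)\to+\infty$ and $p\bar u(\tau^2)\to-\infty$. On $|t-\tau^1|\le T_0$ the function $p(u-\bar u(\tau^1))$ is bounded below; near the possible peak, which is positive, this follows from angular monotonicity. So $u>0$ there, and likewise $u<0$ on $|t-\tau^2|\le T_0$. Since $u_t<0$ on the middle neck, the nodal set is a graph over $\theta$.
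\end{proof}

\begin{lemma}\label{start}
For large $n$ we have $\cZ_n\cap(\cS^2\cup-\cS^2)\subset\cG_n$.
\end{lemma}
\begin{proof}
Take such points with $n\to\infty$. In the variables of \eqref{eq1}, the inequality $\max V\ge1$ gives $pb^2\|u^2_p\|_\infty^{p-1}\ge n^2$. So $p\to\infty$ by Proposition \ref{known}. On the cylinder $E=2\pi(u'^2+2F)$, hence $E'\le\kappa E$ and $E\le CE(0)$. If $t_0$ is the interior zero of $u$, then
\[
\mu=2\pi\big(|u'(0)|+2|u'(t_0)|+|u'(L)|\big)\le C\sqrt{E(0)} .
\]
Now \eqref{basic} gives $E=(1+O(\kappa))E(0)$, and so $p\mu=(8\pi+o(1))\lambda$.

Rescale at a maximum point $t^*$ of $|u|$. The rescaled potential tends to $\mathrm{sech}^2(y/\sqrt2)$, whose ground state energy is $-1/2$. Stability says that $-\partial_t^2-V+1\ge0$, so $V(t^*)\le2+o(1)$. In particular $M\le1$, and
\[
\lambda^2\le\frac{p^2E(t^*)}{2\pi}\le2V(t^*)M^2\le4+o(1).\qedhere
\]
\end{proof}

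\section{The global picture}\label{S6}

\begin{proof}[Proof of Theorems \ref{teo:main} and \ref{teo:five}]
Choose $n_0$ so that all the previous results apply and $\bar m(n)\ge3$ for $n\ge n_0$. Part a) is Lemma \ref{W}.

Let $m\le\bar m(n)$. By \eqref{total} some component $\cC^m_n$ has $J_m(\cC^m_n)>0$. Replacing it with its image under $\sigma$ if necessary, we may assume that it meets $\cS^m$. By Lemma \ref{degree} it is not a single point. Since the radial points of $\cZ_n$ are discrete, nonradial solutions accumulate at each of its radial points. This is b).

Consider four disjoint subsets of $\cZ_n$: the positive solutions, the negative solutions, and the two parts of $\cG_n$ on which $u_r>0$, respectively $u_r<0$, at $r=a$. Each is open and closed in $\cZ_n$, by Hopf's lemma and Proposition \ref{two}. By Lemma \ref{start}, their radial points are exactly the points of $\cZ_n$ on $\cS^1$, $-\cS^1$, $\cS^2$ and $-\cS^2$, respectively. None of them contains an odd solution.

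For $m\le2$ the component $\cC^m_n$ lies in one of these sets. So it has the stated nodal structure and meets no other radial curve. By Lemma \ref{degree} it is not compact, and by a) it stays away from $p=1$. Hence it covers a half-line $[q,+\infty)$, which proves c).

The five components $\cC^1_n$, $\sigma\cC^1_n$, $\cC^2_n$, $\sigma\cC^2_n$, $\cW_n$ are distinct, and each contains a solution for every large $p$. With Proposition \ref{atmost} this proves Theorem \ref{teo:five}. Every other component is therefore bounded in $p$, and it is compact by a).

Let $m\ge3$. Then $\cC^m_n$ is disjoint from the four sets above. If $\cC^m_n\ne\cW_n$, it is compact, and Lemma \ref{degree} gives $J_{m'}(\cC^m_n)\ne0$ for some $m'\ne m$. Necessarily $m'\ge3$, and d) follows.

By a) and Proposition \ref{atmost}, $\cZ_n$ has only finitely many radial points. Let $\bar m(n)$ be odd, and sum over the components which meet $\cS^m\cup-\cS^m$ for some $m\ge3$. By \eqref{total},
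\[
\sum_{\cC}\sum_m(-1)^mJ_m(\cC)=2\sum_{m=3}^{\bar m(n)}(-1)^m=-2 .
\]
By Lemma \ref{degree} one of these components is not compact, so it is $\cW_n$. Since $\sigma\cW_n=\cW_n$, it meets $\cS^m$ for some $m\ge3$. Finally,
\[
\sqrt{\Lambda_{n+1}}-\sqrt{\Lambda_n}\le\frac{\sqrt{\Lambda_n}}n\to\frac1b,\qquad\sqrt{\Lr_{m+1}}-\sqrt{\Lr_m}\to\frac\pi{b-a}>\frac1b .
\]
So $\bar m(n)$ takes every large integer value, and e) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\Sigma^m_n$ consists of the closure of the nonradial solutions, the radial curves other than $\cS^m$, and the isolated line $u=0$. Only finitely many radial curves meet $\cZ_n$, and the others are open and closed in $\Sigma^m_n$. So Lemma \ref{bound} excludes {\it ii)} over compact intervals. For $m\le2$, the open and closed subset of $\cZ_n$ used above avoids all the other radial curves. Hence $C_n=\cC^m_n$, and Theorem \ref{teo:main} c) applies. For $m\ge3$, Theorem \ref{teo:main} d) shows that $C_n$ contains either $\cW_n$ or a whole radial curve. In both cases it covers $(1,+\infty)$.
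\end{proof}

\end{document}
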